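\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\e{\epsilon}
\def\la{\lambda}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The optimal inequality between the entropy numbers and nonlinear Kolmogorov widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the largest possible entropy numbers of a compact set with given bounds on its nonlinear Kolmogorov widths. The bounds and the numbers of subspaces are arbitrary. As applications, we characterize the numbers of subspaces for which Temlyakov's inequality remains true, and we obtain the optimal form of Carl's inequality for every rate of decay.
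\end{abstract}

\section{Introduction}

The starting point of this paper is an inequality of Temlyakov \cite{T2}, which bounds the entropy numbers of a compact set by its nonlinear Kolmogorov widths. It deals with power decay of the widths and with one particular choice of the number of subspaces. We remove both restrictions and prove that the resulting bound is optimal for all data.

Throughout, $X$ is a real Banach space with unit ball $B_X$, $F\subset X$ is a nonempty compact set, and $\log:=\log_2$. The covering number $N_\e(F,X)$ is the least number of closed balls of radius $\e$ that cover $F$. The entropy numbers are
$$
\e_k(F,X):=\inf\{\e>0: N_\e(F,X)\le 2^k\}.
$$
For a real $N\ge1$ the nonlinear Kolmogorov width, introduced in \cite{T1}, is
$$
d_m(F,X,N):=\inf_{\mathcal L}\sup_{f\in F}\min_{L\in\mathcal L}\dist(f,L),
$$
where $\mathcal L$ runs over the collections of at most $N$ linear subspaces of dimension at most $m$. Thus $d_m(F,X):=d_m(F,X,1)$ is the Kolmogorov width, and $d_0(F,X,N)=\sup_{f\in F}\|f\|$.

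Carl \cite{C} proved that for $r>0$
\begin{equation}\label{1.1}
\max_{1\le k\le n}k^r\e_k(F,X)\le C(r)\max_{1\le m\le n}m^rd_{m-1}(F,X).
\end{equation}
Temlyakov \cite{T1} showed that $K^m$ subspaces may be allowed on the right-hand side, where $K>1$ is fixed. The main result of \cite{T2}, Theorem 2.1 there, states that the conditions
\begin{equation}\label{1.2}
d_{m-1}(F,X,(Kn/m)^m)\le m^{-r},\qquad m\le n,
\end{equation}
imply
\begin{equation}\label{1.3}
\e_k(F,X)\le C(r,K)\left(\frac{\log(2n/k)}{k}\right)^r,\qquad k\le n.
\end{equation}
This has been applied to classes with mixed smoothness and to sampling discretization \cite{T3,T4}. Inequality (\ref{1.1}) has been extended to quasi-Banach spaces \cite{HKV} and to stable manifold widths \cite{CDPW}. The closest later work is that of Petrova and Wojtaszczyk \cite{PW}. They compare $d_m(F,X,N)$, for any $N$, with entropy numbers of power, logarithmic and subexponential decay. They use one width at a time, and their estimates lose a logarithmic factor for power decay and a constant in the exponent for subexponential decay.

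For $N=1$ there is also a classical theory for general rates. The entropy numbers of an ellipsoid with semiaxes $\omega_1\ge\omega_2\ge\dots$ in a Hilbert space are equivalent to
\begin{equation}\label{1.4}
\sup_{n\ge1}2^{-k/n}(\omega_1\cdots\omega_n)^{1/n},
\end{equation}
see \cite{GKS}. Here $\omega_i$ is the width $d_{i-1}$. Lorentz \cite{L} estimated the entropy of sets defined by their distances from nested subspaces. The general bounds of type (\ref{1.4}) that we know in Banach spaces either contain an extra power of $n$ or change the indices by a constant factor (see \cite{C2} and \cite[Chapter 3]{CS}).

In Section 2 we prove an upper bound for the covering numbers under arbitrary conditions $d_m(F,X,N(m))\le\delta(m)$. The main step is an averaged version of Tikhomirov's theorem on the widths of a ball. In Section 3 we prove a matching lower bound. Together they give the largest possible value of $\e_k(F,X)$ for every $k$, with no change of the index $k$ and with constants independent of all the data (Corollary \ref{C3.1}).

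Section 4 contains applications. We show that (\ref{1.3}) survives with far more subspaces than in (\ref{1.2}), and we find the exact borderline, which involves the iterated logarithm. For $N=1$ we show that the optimal bound in Banach spaces is (\ref{1.4}) with
$$
\omega_i=\min_{0\le a<i}\frac{i}{i-a}\,d_a(F,X).
$$
In particular, the best constant in (\ref{1.1}) is of order $(r+1)(r/\ln2)^r$.

\section{A general inequality}

Let $N(m)\ge1$ and $\delta(m)\ge0$, $m=0,1,\dots$, be arbitrary real sequences with $N(0)=1$. Denote by $\F(X)$ the family of compact sets $F\subset X$ such that
$$
d_m(F,X,N(m))\le\delta(m),\qquad m=0,1,\dots.
$$
If nothing is known for some $m$, one may put $\delta(m):=\delta(0)$.

We call integers $0=m_0<m_1<\dots<m_s$, $s\ge0$, an {\it $\e$-chain} if $\delta(m_l)>\e$ for $l<s$ and $\delta(m_s)\le\e$. Its {\it cost} is
\begin{equation}\label{2.1}
\prod_{l=1}^sN(m_l)\left(\frac{m_s}{n_l}\cdot\frac{\delta(m_{l-1})}{\e}\right)^{n_l},\qquad n_l:=m_l-m_{l-1}.
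\end{equation}
The empty product equals 1. Let $\Psi(\e)$ be the infimum of the costs of all $\e$-chains, with $\Psi(\e):=\infty$ if there are none.

\begin{Theorem}\label{T2.1}
For every Banach space $X$, every $F\in\F(X)$ and every $\e>0$,
$$
N_{10\e}(F,X)\le\Psi(\e).
$$
\end{Theorem}

\begin{proof}
The usual argument, as in \cite{C,T2}, builds one net for each $l$. It loses a factor exponential in $m_l$ at every step, which is too much here. We make a single volume comparison instead. The difficulty is that the approximating subspaces need not be nested, and the following lemma overcomes it.

\begin{Lemma}\label{L2.1}
Let $L,M$ be subspaces of $X$ with $\dim L=n$ and $\dim M\le j<n$. Let $\phi$ be a norm on $L$ with $\phi(x)\le\Lambda\|x\|$, and let $\mu$ be the probability measure on $L$ with density proportional to $e^{-\phi}$. Then
$$
\int_L\dist(x,M)\,d\mu(x)\ge\frac{n-j}{\Lambda}.
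$$
\end{Lemma}

\begin{proof}
We use the localization method of \cite{LS} in its multidimensional form, due to Gromov \cite{G} and Fradelizi and Gu\'edon \cite{FG}. Our choice of cuts follows \cite[Section 3]{K}.

Integration in polar coordinates gives $\int\phi\,d\mu=n$. This settles the case $M=\{0\}$, so we may assume that $\dim M=j\ge1$. Suppose that the lemma is false. Then for a small $\eta>0$ the function
$$
g(x):=\Lambda(\dist(x,M)+2\eta)+j-\phi(x)
$$
has a negative $\mu$-integral over $L$, and hence over a large ball $P_0:=\{\phi\le R\}$.

The open sets $\{x:\|x-z\|<\dist(x,M)+\eta\}$, $z\in M$, cover $P_0$. A partition of unity gives a continuous map $y:P_0\to M$ with
\begin{equation}\label{2.2}
\|x-y(x)\|\le\dist(x,M)+\eta.
\end{equation}
Replacing $y(x)$ by $(y(x)-y(-x))/2$, we may assume that $y$ is odd. Call a convex body $P\subset P_0$ {\it admissible} if
$$
\int_Pye^{-\phi}dx=0,\qquad\int_Pge^{-\phi}dx<0.
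$$
The body $P_0$ is admissible.

Fix coordinates in $L$, and enumerate as $E_1,E_2,\dots$ the affine subspaces of dimension $n-j-1$ spanned by rational points. Suppose that an admissible $P_{i-1}$ has been constructed. The affine functions $u$ on $L$ that vanish on $E_i$ form a space of dimension $j+1$. On its unit sphere the map
$$
u\mapsto\int_{P_{i-1}\cap\{u\ge0\}}ye^{-\phi}dx\in M
$$
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at a pair of points $\pm u_i$. For a suitable choice of the sign, $P_i:=P_{i-1}\cap\{u_i\ge0\}$ is admissible.

The convex set $P_\infty:=\bigcap P_i$ has dimension at most $j$. Otherwise it contains a $(j+1)$-dimensional ball $D$, and some $E_i$ meets $D$ transversally at a relatively interior point. The function $u_i$ is nonnegative on $D$ and vanishes at that point. So it vanishes on $D$ as well as on $E_i$. This forces $u_i\equiv0$, which is impossible.

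A subsequence of the uniform probability measures on $P_i$ converges weakly to a probability measure $\kappa$ on $P_\infty$. We use two results of Borell \cite{B}: a weak limit of log-concave probability measures is log-concave, and a log-concave probability measure has a log-concave density on the affine hull of its support. Let $H$ be this affine hull for $\kappa$, and let $h:=\dim H\le j$. The probability measure $\nu$ proportional to $e^{-\phi}\kappa$ satisfies
\begin{equation}\label{2.3}
\int y\,d\nu=0,\qquad\int g\,d\nu\le0.
\end{equation}
Its barycenter is therefore $z=\int(x-y(x))\,d\nu$, and (\ref{2.2}) gives
\begin{equation}\label{2.4}
\phi(z)\le\Lambda\|z\|\le\Lambda\int(\dist(x,M)+\eta)\,d\nu.
\end{equation}

Next, a standard dilation argument for log-concave functions gives
\begin{equation}\label{2.5}
\int\phi\,d\nu\le\phi(z)+j.
\end{equation}
Indeed, this is trivial if $h=0$. Otherwise $\nu$ has a density $e^{-W}$ on $H$, where $W=\phi+U$ and $U:H\to(-\infty,\infty]$ is convex. The point $z$ is in the relative interior of $\{U<\infty\}$. Hence $U(x)\ge U(z)+\ell(x)$ for an affine function $\ell$ with $\int\ell\,d\nu=\ell(z)=0$. For $0<t<1$, the convexity of $W$ and Jensen's inequality yield
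\begin{align*}
t^{-h}&=\int_He^{-W(z+t(x-z))}dx\ge\int e^{(1-t)(W(x)-W(z))}d\nu\\
&\ge\int e^{(1-t)(\phi(x)-\phi(z)+\ell(x))}d\nu\ge\exp\Big((1-t)\Big(\int\phi\,d\nu-\phi(z)\Big)\Big).
\end{align*}
Taking logarithms, dividing by $1-t$ and letting $t\to1$, we obtain (\ref{2.5}).

By (\ref{2.4}) and (\ref{2.5}) we have $\int g\,d\nu\ge\Lambda\eta>0$. This contradicts (\ref{2.3}).
\end{proof}

\begin{Lemma}\label{L2.2}
Let $0=m_0<\dots<m_s=n$, $s\ge1$, and $n_l:=m_l-m_{l-1}$. Let $L,M_0,\dots,M_{s-1}$ be subspaces of $X$ with $\dim L=n$ and $\dim M_l\le m_l$. For positive numbers $\rho_l$ put
$$
V:=\{x\in L:\dist(x,M_l)\le\rho_l,\ l=0,\dots,s-1\}.
$$
Then
$$
\vol V\le\vol(B_X\cap L)\prod_{l=1}^s\left(\frac{n\rho_{l-1}}{n_l}\right)^{n_l}.
$$
\end{Lemma}

\begin{proof}
For $0\le l<s$ put
$$
p_l:=\dist(\cdot,M_l),\quad\la_l:=\frac{n_{l+1}}{\rho_l},\quad\Lambda_l:=\sum_{i=0}^l\la_i,\quad\phi_l:=\sum_{i=0}^l\la_ip_i.
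$$
Since $p_0=\|\cdot\|$, each $\phi_l$ is a norm, and $\phi_l\le\Lambda_l\|\cdot\|$. For a norm $\phi$ on $L$ let
$$
Z(\phi):=\int_Le^{-\phi}dx=n!\vol\{\phi\le1\}.
$$
For $l\ge1$ and $t\ge0$ we differentiate under the integral sign and apply Lemma \ref{L2.1} to the norm $\phi_{l-1}+tp_l$. This gives
$$
\frac{d}{dt}\ln Z(\phi_{l-1}+tp_l)\le-\frac{n-m_l}{\Lambda_{l-1}+t}.
$$
Hence $Z(\phi_l)\le Z(\phi_{l-1})(\Lambda_{l-1}/\Lambda_l)^{n-m_l}$. Also, $Z(\phi_0)=n!\Lambda_0^{-n}\vol(B_X\cap L)$. Multiplying these relations, we get
$$
\frac{\vol\{\phi_{s-1}\le1\}}{\vol(B_X\cap L)}\le\prod_{l=1}^s\Lambda_{l-1}^{-n_l}\le\prod_{l=1}^s\la_{l-1}^{-n_l}.
$$
The lemma follows because $V\subset\{\phi_{s-1}\le n\}$.
\end{proof}

We return to Theorem \ref{T2.1}. Passing from $X$ to $X\oplus_\infty\ell_2$ does not change the covering numbers of $F$, so we may assume that $\dim X=\infty$.

Take an $\e$-chain and cut it at the first $m_l$ with $\delta(m_l)\le3\e$. This does not increase the product (\ref{2.1}), because all its factors are at least 1 and $m_s$ can only decrease. So it suffices to bound $N_{10\e}(F,X)$ by (\ref{2.1}) under the assumptions
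$$
\delta(m_l)>3\e\quad(l<s),\qquad\delta(m_s)\le3\e.
$$
The case $s=0$ is trivial. Let $s\ge1$ and $n:=m_s$. Choose $\gamma\in(0,\e)$ with $3\e+\gamma\le\delta(m_l)$ for all $l<s$.

The set $F$ is a union of at most $\prod_{l=1}^sN(m_l)$ sets $F'$ with the following property. There are subspaces $M_0,\dots,M_s$ with $\dim M_l=m_l$ such that
$$
\dist(f,M_l)\le\delta(m_l)+\gamma,\qquad f\in F',\quad l=0,\dots,s.
$$
Fix one such $F'$ and put $L:=M_s$. For each $f\in F'$ take $x(f)\in L$ with $\|f-x(f)\|\le3\e+\gamma$. Among the points $x(f)$ choose a maximal set $A$ with mutual distances greater than $6\e$. Then $A$ is a $10\e$-net for $F'$.

The balls of $L$ with radius $3\e$ and centers in $A$ are disjoint. Every point $x$ of these balls satisfies
$$
\dist(x,M_l)\le\delta(m_l)+6\e+2\gamma\le3\delta(m_l),\qquad l<s.
$$
By Lemma \ref{L2.2} with $\rho_l:=3\delta(m_l)$,
$$
|A|\le\prod_{l=1}^s\left(\frac{n\,\delta(m_{l-1})}{n_l\,\e}\right)^{n_l}.
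$$
Summation over the sets $F'$ finishes the proof.
\end{proof}

\begin{Remark}\label{R2.1}
Tikhomirov's theorem \cite{Ti} says that the maximum of $\dist(x,M)$ over $B_X\cap L$ equals 1 if $\dim M=j<n=\dim L$. Lemma \ref{L2.1} with $\phi=\|\cdot\|$ says that its mean value is at least $(n-j)/(n+1)$. Equality holds for $L=\ell_1^n$ and a coordinate subspace $M$. See \cite{MR} for other lower bounds on average widths, and \cite{K,AK} for related waist inequalities.
\end{Remark}

\section{A lower bound}

Let $I_q:=\{2^q,\dots,2^{q+1}-1\}$, $q=0,1,\dots$. Denote by $X_0$ the Banach space of sequences $x=(x_1,x_2,\dots)$ with finite norm
$$
\|x\|:=\sup_{q\ge0}\sum_{i\in I_q}|x_i|.
$$
We write $e_i$ for the unit vectors, and $x_{>m}$ for the sequence obtained from $x$ by replacing its first $m$ coordinates with zeros. We identify $\R^n$ with the span of $e_1,\dots,e_n$.

For $n\in I_q$ the set $B_{X_0}\cap\R^n$ is a product of $\ell_1$-balls. Its volume is $2^n/n!$ times the multinomial coefficient
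$$
\binom{n}{2^q-1}\binom{2^q-1}{2^{q-1}-1}\cdots\le2^{n+2^q+2^{q-1}+\dots}\le8^n.
$$
Thus
\begin{equation}\label{3.1}
\vol(B_{X_0}\cap\R^n)\le16^n/n!.
\end{equation}

\begin{Theorem}\label{T3.1}
There is an absolute constant $c_0>0$ such that for all sequences $N(m)$, $\delta(m)$ and all $\e>0$,
$$
\sup_{F\in\F(X_0)}N_{c_0\e}(F,X_0)\ge\Psi(\e).
$$
\end{Theorem}

\begin{proof}
By homogeneity we may take $\e=1$. If $\delta(0)\le1$, then $\Psi(1)=1$ and $F=\{0\}$ will do. So we assume that $0$ belongs to $J:=\{m:\delta(m)>1\}$.

Finding $\Psi(1)$ is a shortest path problem. The first lemma solves the dual problem.

\begin{Lemma}\label{L3.1}
There are numbers $\delta(0)=w_1\ge w_2\ge\dots$ such that $w_i\ge1/(ei)$ and
\begin{align}
\prod_{i=a+1}^bw_i&\le N(a)\left(\frac{\delta(a)}{b-a}\right)^{b-a},&&a\in J,\quad b>a,\label{3.2}\\
\Psi(1)&\le N(n)\,n^nw_1\cdots w_n,&&n\notin J.\label{3.3}
\end{align}
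\end{Lemma}

\begin{proof}
Put $G(0):=1$ and define recursively
$$
g_a(b):=G(a)N(a)\left(\frac{\delta(a)}{b-a}\right)^{b-a},\qquad G(b):=\min_{a\in J,\,a<b}g_a(b).
$$
We also set $g_a(a):=G(a)N(a)$, so that $G(b)\le g_a(b)$ for all $a\in J$ and $b\ge a$. Let $w_b:=G(b)/G(b-1)$. Then $w_1=\delta(0)$ and (\ref{3.2}) holds. For $n\notin J$, following the minimizers back from $n$ to $0$ produces a 1-chain of cost $N(n)n^nG(n)$. This proves (\ref{3.3}).

Given $b\ge1$, choose $a\in J$, $a<b$, with $G(b)=g_a(b)$. The ratio
$$
\frac{g_a(a+h)}{g_a(a+h-1)}=\delta(a)\frac{(h-1)^{h-1}}{h^h},\qquad h=1,2,\dots,
$$
decreases in $h$ and is at least $1/(eh)$. Therefore
$$
w_{b+1}\le\frac{g_a(b+1)}{g_a(b)}\le\frac{g_a(b)}{g_a(b-1)}\le w_b,
$$
and $w_b\ge1/(eb)$.
\end{proof}

The box with sides $w_i$ has the volume that we need, but its tails may be too large by a logarithmic factor. We correct this by shrinking the sides.

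\begin{Lemma}\label{L3.2}
For any nonnegative sequence $(w_i)$ there is a sequence $v=(v_i)$ with $0\le v_i\le w_i$ and $v_1=w_1$ such that for all $n\ge1$ and $b\ge0$
\begin{equation}\label{3.4}
v_1\cdots v_n\ge e^{-2n}w_1\cdots w_n,\qquad\|v_{>b}\|\le4\sup_{p>b}(p-b)w_p.
\end{equation}
\end{Lemma}

\begin{proof}
We work in one block $I_q=\{\alpha+1,\dots,\beta\}$ at a time. The numbers
$$
\tau(b):=\max_{b<p\le\beta}(p-b)w_p\quad(b<\beta),\qquad\tau(\beta):=0,
$$
do not increase. Put $a_0:=\alpha$. As long as $a_{l-1}<\beta$, let $a_l$ be the least integer greater than $a_{l-1}$ with $\tau(a_l)\le\tau(a_{l-1})/2$. Define
$$
v_i:=w_i\frac{i-a_{l-1}}{a_l-a_{l-1}},\qquad a_{l-1}<i\le a_l.
$$
The sum of these $v_i$ is at most $\tau(a_{l-1})$. So for $a_{l-1}\le b<a_l$,
$$
\sum_{b<i\le\beta}v_i\le2\tau(a_{l-1})\le4\tau(b).
$$
For $b<\alpha$ the sum over the whole block is at most $4\tau(\alpha)\le4\tau(b)$. This proves the second inequality in (\ref{3.4}).

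The factors $(i-a_{l-1})/(a_l-a_{l-1})$ do not exceed 1. Since $h!/h^h\ge e^{-h}$, their product over $I_q$ is at least $e^{-|I_q|}$. The blocks that meet $\{1,\dots,n\}$ have total length less than $2n$. This proves the first inequality.
\end{proof}

We now construct the extremal set. Fix a real number $T$ with $1\le T\le\Psi(1)$. It suffices to find $F\in\F(X_0)$ with $N_{c_0}(F,X_0)\ge T$. Take $w_i$ from Lemma \ref{L3.1} and put
$$
P:=2\lceil T\rceil,\qquad P_0:=1,\qquad P_n:=\prod_{i=1}^n\lceil8e\,i\,w_i\rceil.
$$
Since $e\,i\,w_i\ge1$, we have $P_n\ge8^n$ and
\begin{equation}\label{3.5}
8n^nw_1\cdots w_n\le P_n\le(9e)^nn!\,w_1\cdots w_n,\qquad n\ge1.
\end{equation}
Choose $D$ with $P_D\ge P$. Apply Lemma \ref{L3.2} to $(w_1,\dots,w_D,0,0,\dots)$ and put $Q:=\prod_{i=1}^D[0,v_i]\subset X_0$. By (\ref{3.2}) with $a=0$ and the monotonicity of $w_i$, we have $pw_p\le\delta(0)$. Hence
\begin{equation}\label{3.6}
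\|x\|\le4\delta(0),\qquad x\in Q.
\end{equation}

{\bf Step 1. The indices $a\in J$.} We claim that for $a\in J$ there are at most $N(a)$ vectors $y$, supported on $\{i>a\}$, such that every $x\in Q$ satisfies $\|x_{>a}-y\|\le5\delta(a)$ for one of them.

This is trivial for $a\ge D$. For $a<D$ let $b$ be the largest integer in $(a,D]$ with $\prod_{i=a+1}^b(w_i/w_b)\le N(a)$. It exists because $b=a+1$ satisfies this inequality. Define $\theta>0$ by
$$
\prod_{i=a+1}^b(w_i/\theta)=N(a).
$$
Then $\theta\le w_b$, and (\ref{3.2}) gives $(b-a)\theta\le\delta(a)$. For $b<p\le D$, the maximality of $b$ and (\ref{3.2}) give
$$
w_p^{p-a}<\frac1{N(a)}\prod_{i=a+1}^pw_i\le\left(\frac{\delta(a)}{p-a}\right)^{p-a}.
$$
So $\|x_{>b}\|\le4\delta(a)$ on $Q$, by (\ref{3.4}).

For $a<i\le b$ divide $[0,v_i]$ into $\lfloor w_i/\theta\rfloor\ge w_i/(2\theta)$ equal intervals and round $x_i$ to the nearest midpoint. This yields at most $N(a)$ vectors $y$. The total rounding error is at most $(b-a)\theta\le\delta(a)$, and the claim follows.

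{\bf Step 2. The indices $n\notin J$.} Here $\delta(n)$ may vanish, so we need a separated subset of $Q$ with few distinct tails. We use a random tree code. Let $\xi_{i,p}$, $1\le i\le D$, $p\ge0$, be independent, with $\xi_{i,p}$ uniform on $[0,v_i]$. Define $x^0,\dots,x^{P-1}\in Q$ by
$$
x^j_i:=\xi_{i,\lfloor j/P_{i-1}\rfloor},\qquad i=1,\dots,D.
$$
Since $P_n$ divides $P_{i-1}$ for $i>n$, the tail $x^j_{>n}$ depends only on $\lfloor j/P_n\rfloor$. For $n\notin J$, inequalities (\ref{3.3}) and (\ref{3.5}) give
$$
P\le4T\le N(n)P_n/2\le\lfloor N(n)\rfloor P_n.
$$
So for $n\notin J$ there are at most $N(n)$ distinct tails $x^j_{>n}$.

For $j'\ne j$ let $n\in[1,D]$ be the least integer with $\lfloor j/P_n\rfloor=\lfloor j'/P_n\rfloor$. For given $j$ and $n$ there are at most $P_n$ such $j'$. The projections of $x^j$ and $x^{j'}$ onto $\R^n$ are independent and uniform on $\prod_{i\le n}[0,v_i]$. By (\ref{3.1}) and (\ref{3.4}),
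$$
{\mathbb P}\{\|x^j-x^{j'}\|\le\eta\}\le\frac{(16e^2\eta)^n}{n!\,w_1\cdots w_n}.
$$
Take $\eta:=1/(432e^3)$. By (\ref{3.5}), for each $j$ the probability that $\|x^j-x^{j'}\|\le\eta$ for some $j'\ne j$ is at most $\sum_{n\ge1}3^{-n}=1/2$. Hence some realization contains a set $A$ of at least $P/2\ge T$ points with mutual distances greater than $\eta$.

{\bf Step 3. From affine to linear subspaces.} For $x\in Q$ put
$$
t(x):=\frac12\left(1+\frac{x_1}{\delta(0)}\right)\in[1/2,1],\qquad\Phi(x):=t(x)\big(\delta(0)e_1+x_{>1}\big).
$$
Since $v_1=\delta(0)$, inequality (\ref{3.6}) gives $\|\Phi(x)\|\le4\delta(0)$. Let $m\ge1$ and let $y$ be supported on $\{i>m\}$. The distance from $\Phi(x)$ to the $m$-dimensional space
$$
\operatorname{span}\{\delta(0)e_1+y,\,e_2,\dots,e_m\}
$$
is at most $\|x_{>m}-y\|$. By Steps 1 and 2, the set $F:=\frac15\Phi(A)$ belongs to $\F(X_0)$.

It remains to check that $F$ is separated. Let $x,x'\in Q$ and $\Delta:=\|\Phi(x)-\Phi(x')\|$. The first coordinate gives
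$$
\tfrac12|x_1-x_1'|=\delta(0)|t(x)-t(x')|\le\Delta.
$$
The other coordinates and (\ref{3.6}) give
$$
\tfrac12\|x_{>1}-x'_{>1}\|\le\Delta+|t(x)-t(x')|\,\|x'_{>1}\|\le5\Delta.
$$
Since $I_0=\{1\}$, it follows that $\|x-x'\|\le10\Delta$. So $F$ consists of at least $T$ points with mutual distances greater than $\eta/50$. The theorem holds with $c_0:=\eta/100$.
\end{proof}

\begin{Corollary}\label{C3.1}
Let $E_k:=\inf\{\e>0:\Psi(\e)\le2^k\}$. For all sequences $N(m)$, $\delta(m)$ and all $k\ge0$,
$$
c_0E_k\le\sup_X\sup_{F\in\F(X)}\e_k(F,X)\le10E_k.
$$
\end{Corollary}

\begin{proof}
The upper bound follows from Theorem \ref{T2.1}. If $0<\e<E_k$, then $\Psi(\e)>2^k$, and Theorem \ref{T3.1} gives $F\in\F(X_0)$ with $\e_k(F,X_0)\ge c_0\e$.
\end{proof}

\begin{Remark}\label{R3.1}
The sets constructed above are finite and separated. So Theorem \ref{T3.1} also holds in $C[0,1]$ and in $\ell_\infty$, which contain isometric copies of all finite-dimensional spaces. These sets depend on $\e$ and are not convex. For $N(m)\equiv1$, Theorem \ref{T4.2} below provides one convex set that is extremal for all $k$.
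\end{Remark}

\section{Applications}

Our first application shows how many subspaces can be allowed in (\ref{1.2}). Let $T_0:=1$ and $T_{j+1}:=2^{T_j}$.

\begin{Theorem}\label{T4.1}
Let $r>0$ and let $\psi:[1,\infty)\to[0,\infty)$ be nonincreasing. The inequality
\begin{equation}\label{4.1}
\nu^r\e_k(F,X)\le C\max_{1\le m\le\nu}m^rd_{m-1}\big(F,X,2^{k\psi(\nu/m)}\big)
\end{equation}
holds with some $C=C(r,\psi)$ for all $X$, $F$ and all integers $1\le\nu\le k$ if and only if
$$
\sum_{j=0}^\infty\psi(T_j)<\infty.
$$
\end{Theorem}

\begin{proof}
Given $\nu$ and $k$, put $\delta(0):=N(0):=1$ and
$$
\delta(m-1):=\min(m,\nu)^{-r},\qquad N(m-1):=2^{k\psi(\nu/\min(m,\nu))},\qquad m\ge2.
$$
Then $\F(X)$ consists of the sets for which the maximum in (\ref{4.1}) is at most 1.

Suppose that the series converges. Choose $j_0\ge1$ with
$$
\sum_{j\ge j_0}\left(\psi(T_j)+\frac{4r+3}{T_j}\right)\le1.
$$
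Put $b_j:=\lceil\nu/T_j^2\rceil$ and $\e:=b_{j_0}^{-r}$. The distinct numbers among $b_j-1$, $j\ge j_0$, form an $\e$-chain. Consider its link from $b_{j+1}-1$ to $b_j-1$, of length $h>0$. Here $b_j\ge2$, so $h\le b_j\le2\nu/T_j^2$ and $\nu/b_j\ge T_j$. The logarithm of the corresponding factor in (\ref{2.1}) is at most
\begin{align*}
k\psi(T_j)+h\log\frac{\nu}{h}+hr\log\frac{\nu}{b_{j+1}}&\le k\psi(T_j)+2\sqrt{h\nu}+2hrT_j\\
&\le k\left(\psi(T_j)+\frac{4r+3}{T_j}\right).
\end{align*}
So $\Psi(\e)\le2^k$, and Theorem \ref{T2.1} gives (\ref{4.1}) with $C=10T_{j_0}^{2r}$.

Conversely, suppose that (\ref{4.1}) holds. Fix $A\ge1$ with $c_0A^r>C$. Take $k=\nu>A$ and $\e:=(A/\nu)^r$. Theorem \ref{T3.1} gives $\Psi(\e)\le2^\nu$, so there is an $\e$-chain $m_0,\dots,m_s$ of cost at most $4^\nu$. Put $u_l:=\nu/(m_l+1)$ for $l<s$, and $u_s:=A$. Then $\nu=u_0>\dots>u_s$ and $n_l\ge\nu(1/u_l-1/u_{l-1})$. The bound on the cost implies
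\begin{equation}\label{4.2}
\sum_{l=1}^{s-1}\psi(u_l)\le2,\qquad r\left(\frac1{u_l}-\frac1{u_{l-1}}\right)\log\frac{u_{l-1}}A\le2\quad(1\le l\le s).
\end{equation}
By the second inequality, either $u_{l-1}\le2u_l$ or $u_{l-1}\le A2^{4u_l/r}$. In both cases $u_{l-1}\le B2^{Bu_l}$ with $B:=\max(2,A,4/r)$.

Choose $j_1$, independent of $\nu$, with $2AB\le T_{j_1}$ and $2B^2\le2^{T_{j_1}/2}$. Induction on $j$ gives $2Bu_{s-j}\le T_{j_1+j}$ for $0\le j\le s$. In particular $\nu\le T_{j_1+s}$, so $s\to\infty$ as $\nu\to\infty$. The first inequality in (\ref{4.2}) gives $\sum_{j=1}^{s-1}\psi(T_{j_1+j})\le2$. Hence the series converges.
\end{proof}

\begin{Remark}\label{R4.1}
Temlyakov's bound (\ref{1.3}) follows from the case $\psi(u)=C(K)u^{-1}\log(eu)$. Indeed, take $\nu:=\lceil k/\log(2n/k)\rceil$. If $\nu=1$, only $d_0$ is involved. Otherwise $\nu\log(Kn/\nu)\le C_1(K)k$, and for $u=\nu/m\ge1$
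$$
m\log(Kn/m)=u^{-1}\big(\nu\log(Kn/\nu)+\nu\log u\big)\le k\psi(u).
$$
Theorem \ref{T4.1} allows much slower decay of $\psi$. Let $\log^*u:=\min\{j:T_j\ge u\}$. Then $\psi(u)=(1+\log^*u)^{-\beta}$ is allowed if and only if $\beta>1$. No positive constant $\psi$ is allowed.
\end{Remark}

Next we consider general rates of decay. If $\log N(m)$ grows regularly, the dyadic chain, which is the one used in \cite{C,T1,T2}, already gives the order of $\log\Psi(\e)$.

\begin{Corollary}\label{C4.1}
Let $\delta$ be nonincreasing and $N$ nondecreasing. Suppose that $\delta(m)\le\e<\delta(m-1)$, $\e>0$, and put $S:=\sum_{j<m}\log(\delta(j)/\e)$. Then
$$
\log N(m)+S\le\log\Psi(\e)\le\sum_{i\ge0}\log N(\lfloor m2^{-i}\rfloor)+2S+3m.
$$
In particular, let $\sigma_j$ be the error of best $j$-term approximation of $F$ with respect to a system $\D$ of $n$ elements. If $m\le n$ and $\sigma_m\le\e<\sigma_{m-1}$, then
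$$
\log N_{10\e}(F,X)\le2m\log(en/m)+5m+2\sum_{j<m}\log(\sigma_j/\e).
$$
\end{Corollary}

\begin{proof}
Every $\e$-chain has $m_s\ge m$, and $\delta(m_{l-1})\ge\delta(j)$ for $m_{l-1}\le j<m_l$. This gives the lower bound.

For the upper bound take $m_s=m$ and $m_{l-1}=\lfloor m_l/2\rfloor$. If $m_{l-1}<i\le m_l$, then $n_l\ge i/2$ and $m_{l-1}\ge\lfloor i/2\rfloor$. So the logarithm of the cost exceeds $\sum_l\log N(m_l)$ by at most
$$
\sum_{i=1}^m\log\left(\frac{2m}{i}\cdot\frac{\delta(\lfloor i/2\rfloor)}{\e}\right)\le3m+2S.
$$
For the last statement take $N(j):=(en/j)^j\ge\binom nj$, $1\le j\le n$. Then $\log N(\lfloor m2^{-i}\rfloor)\le m2^{-i}(\log(en/m)+i)$, and Theorem \ref{T2.1} applies.
\end{proof}

For the classical Kolmogorov widths the optimal bound has a closed form.

\begin{Theorem}\label{T4.2}
Let $\delta(m)\ge0$ and $\delta(m)\to0$. Put
$$
\omega_i:=\min_{0\le a<i}\frac{i\,\delta(a)}{i-a},\qquad\Omega_k:=\sup_{n\ge1}2^{-k/n}(\omega_1\cdots\omega_n)^{1/n}.
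$$
If $d_m(F,X)\le\delta(m)$ for all $m$, then
$$
\e_k(F,X)\le10e\,\Omega_k,\qquad k=0,1,\dots.
$$
Conversely, there is a convex centrally symmetric compact set $F\subset X_0$ with $d_m(F,X_0)\le\delta(m)$ for all $m$ and
$$
\e_k(F,X_0)\ge\Omega_k/(32e^2),\qquad k=0,1,\dots.
$$
\end{Theorem}

\begin{proof}
Take $N(m)\equiv1$. For the upper bound it suffices, by homogeneity and Theorem \ref{T2.1}, to show that $e\,\Omega_k\le1$ implies $\Psi(1)\le2^k$. Let $n$ be the first index with $\delta(n)\le1$. We may assume that $n\ge1$. Take $w_i$ from Lemma \ref{L3.1}. By monotonicity and (\ref{3.2}), $w_i\le\delta(a)/(i-a)$ for $a<i\le n$. Thus $w_i\le\omega_i/i$ for $i\le n$, and (\ref{3.3}) gives
$$
\Psi(1)\le\frac{n^n}{n!}\,\omega_1\cdots\omega_n\le2^k(e\,\Omega_k)^n\le2^k.
$$

For the converse apply Lemma \ref{L3.2} to the sequence $\omega_i/i$ and put
$$
F:=\{x:|x_i|\le v_i/4,\ i=1,2,\dots\}.
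$$
By (\ref{3.4}) we have $\|x_{>m}\|\le\delta(m)$ on $F$. So $F$ is compact and $d_m(F,X_0)\le\delta(m)$. Suppose that $2^k$ balls of radius $\e$ cover $F$. Projecting onto $\R^n$ and using (\ref{3.1}) and (\ref{3.4}), we get
$$
2^k\frac{(16\e)^n}{n!}\ge2^{-n}v_1\cdots v_n\ge(2e^2)^{-n}\frac{\omega_1\cdots\omega_n}{n!}
$$
for every $n$. Hence $\e\ge\Omega_k/(32e^2)$.
\end{proof}

\begin{Corollary}\label{C4.2}
The best constant $C(r)$ in Carl's inequality (\ref{1.1}) satisfies
$$
c_1(r+1)\left(\frac r{\ln2}\right)^r\le C(r)\le c_2(r+1)\left(\frac r{\ln2}\right)^r,\qquad r>0,
$$
with absolute constants $c_1,c_2>0$.
\end{Corollary}

\begin{proof}
We use the identity
\begin{equation}\label{4.3}
\max_{x>0}2^{-k/x}(e/x)^r=\left(\frac r{k\ln2}\right)^r,
\end{equation}
where the maximum is attained at $x=(k\ln2)/r$.

Let $\delta(m):=d_m(F,X)$ satisfy $\delta(m-1)\le m^{-r}$ for $m\le n$, and let $1\le k\le n$. The choice $a=\lfloor ir/(r+1)\rfloor$ gives $\omega_i\le e(r+1)i^{-r}$ for $i\le n$. Also, $\omega_i\le\omega_n$ for $i>n$. Hence
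$$
\frac{2^{-k/j}(\omega_1\cdots\omega_j)^{1/j}}{e(r+1)}\le
\begin{cases}2^{-k/j}(e/j)^r,&j\le n,\\ n^{-r}(2^{-k}e^{rn})^{1/j},&j\ge n.\end{cases}
$$
The first expression is bounded by (\ref{4.3}). The second is monotone in $j$, agrees with the first at $j=n$, and tends to $n^{-r}\le k^{-r}\le2(r/(k\ln2))^r$. Theorem \ref{T4.2} now gives the upper bound.

For the lower bound take $\delta(m):=(m+1)^{-r}$. Since $(i+1-x)x^r\le(i+1)^{r+1}/(r+1)$ on $[0,i+1]$, we have $\omega_i\ge(r+1)\,i\,(i+1)^{-r-1}$. Therefore
$$
(\omega_1\cdots\omega_j)^{1/j}\ge(1+o(1))(r+1)(e/j)^r,\qquad j\to\infty.
$$
Taking $j=\lceil(k\ln2)/r\rceil$, we obtain $\liminf_{k\to\infty}k^r\Omega_k\ge(r+1)(r/\ln2)^r$. The second part of Theorem \ref{T4.2} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Akopyan and R. Karasev, Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures, arXiv:1808.07350.

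\bibitem{B} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974), 239--252.

\bibitem{C} B. Carl, Entropy numbers, $s$-numbers, and eigenvalue problems, J. Funct. Anal. 41 (1981), 290--306.

\bibitem{C2} B. Carl, Inequalities of Bernstein--Jackson-type and the degree of compactness of operators in Banach spaces, Ann. Inst. Fourier 35 (1985), no. 3, 79--118.

\bibitem{CS} B. Carl and I. Stephani, Entropy, Compactness and the Approximation of Operators, Cambridge University Press, 1990.

\bibitem{CDPW} A. Cohen, R. DeVore, G. Petrova and P. Wojtaszczyk, Optimal stable nonlinear approximation, arXiv:2009.09907.

\bibitem{FG} M. Fradelizi and O. Gu\'edon, A generalized localization theorem and geometric inequalities for convex bodies, Adv. Math. 204 (2006), 509--529.

\bibitem{GKS} Y. Gordon, H. K\"onig and C. Sch\"utt, Geometric and probabilistic estimates for entropy and approximation numbers of operators, J. Approx. Theory 49 (1987), 219--239.

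\bibitem{G} M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem{HKV} A. Hinrichs, A. Kolleck and J. Vyb\'iral, Carl's inequality for quasi-Banach spaces, J. Funct. Anal. 271 (2016), 2293--2307.

\bibitem{K} B. Klartag, Convex geometry and waist inequalities, arXiv:1608.04121.

\bibitem{L} G.G. Lorentz, Metric entropy and approximation, Bull. Amer. Math. Soc. 72 (1966), 903--937.

\bibitem{LS} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an improved volume algorithm, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{MR} Yu. Malykhin and K. Ryutin, Widths and rigidity of unconditional sets and random vectors, arXiv:2404.10098.

\bibitem{PW} G. Petrova and P. Wojtaszczyk, On the entropy numbers and the Kolmogorov widths, arXiv:2203.00605.

\bibitem{T1} V.N. Temlyakov, Nonlinear Kolmogorov widths, Math. Notes 63 (1998), 785--795.

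\bibitem{T2} V.N. Temlyakov, An inequality for the entropy numbers and its application, arXiv:1301.7624.

\bibitem{T3} V.N. Temlyakov, On the entropy numbers of the mixed smoothness function classes, arXiv:1602.08712.

\bibitem{T4} V.N. Temlyakov, The Marcinkiewicz-type discretization theorems, arXiv:1703.03743.

\bibitem{Ti} V.M. Tikhomirov, Diameters of sets in function spaces and the theory of best approximations, Russian Math. Surveys 15 (1960), no. 3, 75--111.

\end{thebibliography}
\end{document}
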